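\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mate}{\texttt{mate}}
\newcommand{\open}{\texttt{open}}
\newcommand{\trial}{\texttt{trial}}
\newcommand{\work}{\mathrm{work}}

\begin{document}

\title{Fully Dynamic Matching Size:\\ Breaking the Factor-2 Barrier in Constant Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Since Solomon's work in FOCS'16, it has been known that a 2-approximate matching can be maintained in a fully dynamic graph with constant amortized update time. The factor 2 was later beaten for the \emph{size} of the maximum matching, and the approximation has reached $1+1/\sqrt2+\eps\approx1.707$. All these better-than-2 algorithms take at least polylogarithmic time per update.

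We show that a $(1+1/\sqrt2+\eps)$-approximation of the maximum matching size in general graphs can be maintained with \emph{constant} expected amortized update time against an oblivious adversary. At any given step the estimate is correct with probability $1-\delta$, for arbitrary constants $\eps,\delta>0$. This is a consequence of a reduction. Any algorithm that maintains an almost-maximal matching, in the sense of Charikar and Solomon, also yields this estimate at an additive cost of $O_\eps(\log(1/\delta))$ per update. The added cost is a deterministic worst-case bound, and the reduction is valid against adaptive adversaries.

The proof rests on a sharp analysis of the local oracle for the random greedy matching. If the oracle is run from every vertex, then each edge is traversed at most once in each direction in expectation. The previous bound, due to Behnezhad, was $O(\log n)$.
\end{abstract}

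\section{Introduction}

Let $G$ be a graph on $n$ fixed vertices that is initially empty and undergoes one edge insertion or deletion per step. We wish to track a large matching of $G$, or at least the size $\mu(G)$ of a maximum matching, while spending as little time as possible on each update. The two quantities to be traded off are the approximation factor and the update time. We briefly recall what is known for very small update times.

Baswana, Gupta and Sen \cite{BGS11} maintained a maximal matching, and hence a 2-approximation, with $O(\log n)$ expected amortized update time. Solomon \cite{Sol16} reduced this to $O(1)$. Both results assume an \emph{oblivious} adversary, which fixes the updates in advance. Charikar and Solomon \cite{CS18} obtained a polylogarithmic \emph{worst-case} update time for an \emph{almost-maximal} matching, which is a $(2+\eps)$-approximation. Arar et al.\ \cite{ACCSW18} independently obtained the same approximation factor, and Bernstein, Forster and Henzinger \cite{BFH19} subsequently handled maximal matchings. Charikar and Solomon pointed to two further goals: an approximation factor below 2, and an update time that is constant rather than polylogarithmic.

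The first goal has been reached for the size of the matching. Behnezhad \cite{Beh23} and Bhattacharya, Kiss, Saranurak and Wajc \cite{BKSW23} obtained a $(1+1/\sqrt2+\eps)$-approximation in bipartite graphs, and a factor slightly below 2 in general graphs. Azarmehr, Behnezhad and Roghani \cite{ABR24} extended the factor $1+1/\sqrt2+\eps$ to general graphs. The update times of these algorithms are polylogarithmic. They remain superconstant if one settles for amortized bounds and for a constant success probability, since several of the logarithms come from the sublinear-time algorithm \cite{Beh21} on which all three rely. The two goals have thus been pursued separately.

\begin{question}
Can the maximum matching size be approximated within a factor better than 2 with constant update time?
\end{question}

We answer Question 1 in the affirmative, with the factor $1+1/\sqrt2+\eps$, in general graphs. In fact we show that going below 2 costs only an additive constant. Suppose that an almost-maximal matching can be maintained with update time $T$. Then we can maintain a number $\tilde\mu$ that satisfies
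\[
(2-\sqrt2-\eps)\,\mu(G)~\le~\tilde\mu~\le~\mu(G)
\]
at any given step with probability at least $1-\delta$, with update time $O(T)+O_\eps(\log(1/\delta))$; see Theorem \ref{thm:main}. The second term is a deterministic worst-case bound. Combined with \cite{Sol16}, this gives constant expected amortized update time for fully dynamic graphs. When edges are only inserted, it gives constant worst-case update time, even against an adaptive adversary.

The scope of the result should be kept in mind. As in \cite{Beh23,BKSW23,ABR24}, we maintain the size and not the edges of a better-than-2 approximate matching; we do not settle the problem of maintaining the edges. Also, the constant time bound goes with a constant failure probability. For a guarantee that holds with high probability our update time is $O(\log n)$.

\subsection{A Technical Overview}

\noindent{\bf The framework of \cite{Beh23,BKSW23,ABR24}.~}
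These algorithms have two stages, modeled on two-pass streaming algorithms \cite{KMM12,Kon18}. The first stage maintains a maximal matching $M$. The second considers a maximal $b$-matching $B$ between the matched and the unmatched vertices. For suitable capacities, $M\cup B$ contains a matching of size about $(2-\sqrt2)\mu$.

It is not known how to maintain $B$ quickly, since a single change to $M$ can add or remove many of the edges available to it. Instead, $B$ is taken to be a random greedy matching on copies of the vertices, and it is explored locally around a few sampled vertices. An estimate stays valid for $\eps\mu$ updates, so it is recomputed periodically, as in \cite{GP13}. For a constant update time, one exploration must take $O(\mu)$ time. This is no more than the time needed to read the adjacency list of a single typical vertex in a dense graph.

\medskip\noindent{\bf Our approach.~}
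Logarithmic factors enter this framework in three places, and we remove each of them.

The first is the number of recursive calls made by the local oracle for the random greedy matching \cite{NO08}. Following Yoshida, Yamamoto and Ito \cite{YYI09}, Behnezhad \cite{Beh21} charges each sequence of nested calls to a modified order of the edges. He uses the parallel depth of the greedy algorithm to bound the average number of charges per order by $O(\log n)$. We use a charging of the same kind, which shifts the ranks cyclically along the sequence, and we construct an explicit inverse for it. Every order is therefore charged at most once.

The second is that the graph may have far more than $\mu$ vertices. Earlier work deals with this by vertex sparsification, keeping a contracted graph for each of $\log n$ guesses of $\mu$. We work directly in $G$. We truncate the adjacency lists of the matched vertices, and we prove a stronger form of the charging bound: the expected time that recursive calls spend scanning at a vertex is proportional to the probability that this vertex is matched in $B$. Only $O(\mu)$ vertices are matched in $B$, no matter how many unmatched vertices $G$ has.

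The third is the cost of revealing the edges of a vertex in rank order, consistently from both endpoints \cite{ORRR12,Beh21}. We let the edges ring according to Poisson processes and cut time into cells that are common to all vertices. This brings the cost down to a constant per call and per cell.

\medskip\noindent{\bf Technical highlights.~}
The charging bound (Lemma \ref{lem:rot}) is a statement about static graphs, and its proof takes less than a page. It implies that the oracle makes at most $\bar d$ recursive calls in expectation from a random vertex, where $\bar d$ is the average degree. The previous bound was $O(\bar d\log n)$, and $\Omega(\bar d)$ calls are sometimes necessary \cite{Beh21}.

\subsection{Organization}
Section \ref{sec:basics} sets up the data structures and the random subgraph whose matching size we estimate. Section \ref{sec:proc} gives the procedures that explore this subgraph, and Section \ref{sec:time} bounds their running time. The approximation guarantee and the main results are proved in Section \ref{sec:approx}. Section \ref{sec:discuss} lists some open problems. Appendix \ref{app:local} proves a standard lemma on local algorithms.

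\section{The Update Algorithm, Part I: Basics and Infrastructure}\label{sec:basics}

\subsection{Model and data structures}\label{sec:model}

We work in the word RAM with words of $\Omega(\log n)$ bits. Tables whose keys are polynomially bounded are stored by direct addressing with lazy initialization, so each access takes constant time. We describe random times as real numbers.\footnote{It suffices to draw them, and the other random variables, to $O(\log n)$ bits of precision. A trial (Section \ref{sec:trial}) will be stopped after $O(n)$ steps, so this changes its distribution by an arbitrarily small inverse polynomial. The constants in Section \ref{sec:main} leave room for this error.}

Fix $0<\eta\le1/20$. Throughout Sections \ref{sec:basics}--\ref{sec:approx}, the constants hidden by the $O$-notation may depend on $\eta$ and on nothing else. Write $\alpha=2-\sqrt2$ and set
\[
\Lambda=\lceil\eta^{-3}\rceil,\qquad A=\lceil2\Lambda^2/\eta\rceil,\qquad k=\lceil2A/\eta^3\rceil,\qquad k'=\lceil(1+\sqrt2)k\rceil,\qquad \rho=k/k'.
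\]
Thus $\sqrt2-1-\eta\le\rho\le\sqrt2-1$.

A matching $M$ is \emph{$\eta$-almost-maximal} if there is a set $U$ of at most $\eta\mu(G)$ vertices such that every edge of $G$ has an endpoint in $V(M)\cup U$. The algorithm need not know $U$. We assume that such a matching is maintained for us, and that each change to it is reported. Let
\[
m=|M|,\qquad C=V(M),\qquad F=V\setminus C,\qquad \mu=\mu(G).
\]
Since $\mu\le2m+\eta\mu$, we have $m\le\mu\le3m$ and $|U|\le m$. In particular $m=0$ implies $\mu=0$, and we assume $m\ge1$ from now on.

We keep the neighbors of every vertex in an array, together with its degree. Each entry records the position of the same edge in the array of the other endpoint. A deleted entry is overwritten by the last one. We also keep the partners in $M$, and the set $C$ as an array. This takes $O(1)$ time per edge update and per change to $M$.

Until Section \ref{sec:main}, we regard $G$ and $M$ as fixed.

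\subsection{Usable edges}

Let $\Delta=6m$. An edge $\{c,f\}$ with $c\in C$ and $f\in F$ is \emph{usable} if $\deg(f)\le\Delta$ and $f$ is among the first $\Delta$ entries in the array of $c$. This can be tested in constant time from either endpoint. The usable edges form a bipartite graph $H$ with maximum degree at most $\Delta$ and with at most $2m\Delta=12m^2$ edges.

\begin{lemma}\label{lem:usable}
$G$ has a matching $M^*$ of size at least $(1-\eta)\mu$ in which every edge is usable or has both endpoints in $C$.
\end{lemma}
\begin{proof}
Take a maximum matching and remove the at most $\eta\mu$ edges that meet $U\setminus C$. Every remaining edge has an endpoint in $C$. Suppose that one of them, $\{c,f\}$ with $f\in F$, is not usable. All neighbors of a vertex in $F\setminus U$ lie in $C\cup U$, so such a vertex has degree at most $3m$. Hence $f$ lies beyond position $\Delta$ in the array of $c$. Among the first $6m$ neighbors of $c$, at most $2m$ are in $C$, at most $m$ are in $U$, and at most $2m$ are vertices of $F$ used by our matching. So $c$ has a usable edge to an unused vertex of $F\setminus U$, and we replace $\{c,f\}$ by that edge. Repeating this step proves the lemma.
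\end{proof}

\subsection{The random subgraph}\label{sec:Q}

Make $k$ \emph{copies} of every vertex of $C$ and $k'$ copies of every vertex of $F$. For each usable edge, join all copies of one endpoint to all copies of the other. Call the resulting graph $K$.

Every copy has $D=k'\Delta$ \emph{slots}, indexed by pairs $(i,b)$ with $1\le i\le\Delta$ and $1\le b\le k'$. Slot $(i,b)$ of a copy of $v$ holds the $b$th copy of the $i$th neighbor $w$ of $v$, provided that this neighbor and this copy exist and $\{v,w\}$ is usable. Otherwise the slot is empty. The slots of a copy list each of its neighbors in $K$ exactly once, and a slot can be read in constant time.

Let $\tau=\Lambda/(kk')$. Each edge of $K$ \emph{rings} at the points of an independent Poisson process of rate 1 on $[0,\tau)$. Go over the rings in order of time, and match the two endpoints of a ring if both are still free. Let $B$ be the resulting matching of copies.

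For a usable edge $e$, let $B_e$ be the number of edges of $B$ that lie over $e$. Define
\[
Q~=~M\cup\{e: B_e\ge1\}.
\]
This is the subgraph of $G$ whose matching size we estimate. We will use the following facts, which are immediate from the construction.
\begin{itemize}
\item The total number of rings over a given usable edge is Poisson with mean $\Lambda$.
\item We have $|B|\le2km$. The graph $Q$ has $O(m)$ non-isolated vertices and maximum degree at most $k'$.
\item Every edge of $Q$ has an endpoint in $C$.
\end{itemize}

\section{The Update Algorithm, Part II: The Underlying Procedures}\label{sec:proc}

We have no time to construct $K$, its rings, or $Q$. The following procedures reveal only the parts that are needed.

\subsection{Procedure $\mate(p,t)$}\label{sec:mate}

A copy is \emph{free before $t$} if it is not matched by a ring of time less than $t$. The procedure returns $\bot$ if the copy $p$ is free before $t$, and returns the partner of $p$ otherwise. It is the vertex form of the oracles of \cite{NO08,YYI09,Beh21}, and it does not cache its answers.

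\begin{quote}
Go over the rings at $p$ of time less than $t$, in increasing order of time. For a ring $\{p,q\}$ of time $s$, call $\mate(q,s)$, and if the answer is $\bot$, return $q$. If no ring is left, return $\bot$.
\end{quote}

Correctness follows by induction on $t$. If $p$ is free before $s$, then a ring $\{p,q\}$ of time $s$ is put in the matching exactly when $q$ is free before $s$. It also follows that $\mate(p,t)$ makes a recursive call for a ring of time $s$ at $p$ if and only if $s<t$ and $p$ is free before $s$. We call the set of all such times $s$ the \emph{range} of the call. It is an interval that starts at 0.

\subsection{Procedure $\open(p,j)$}\label{sec:open}

The $j$th \emph{cell} is the time interval $[(j-1)/D,\,j/D)$. Procedure $\mate$ goes through the cells in increasing order. The first time that cell $j$ is needed at $p$, it is \emph{opened} as follows.

\begin{quote}
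Draw a Poisson number of \emph{candidates} with mean 1. Each candidate is a uniformly random slot of $p$ together with a uniformly random time in the cell. Discard a candidate if its slot is empty, if its time is at least $\tau$, or if the copy in its slot has already opened cell $j$. Store every other candidate as a ring in cell $j$ of both endpoints. Finally, sort the rings stored in cell $j$ of $p$.
\end{quote}

The candidates of the $D$ slots form independent Poisson processes of rate 1 on the cell. For each edge of $K$ and each cell, we keep only the candidates of the endpoint that opens the cell first. Hence the procedure reveals rings with exactly the distribution of Section \ref{sec:Q}. Once $p$ has opened a cell, it holds all its rings in that cell.

Define the \emph{work} of a single call to $\mate$, excluding its recursive calls, to be 1 plus the number of cells that it goes through. A call whose range has length $r$ has work at most $2+Dr$.

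\begin{lemma}\label{lem:impl}
The expected running time of any adaptive sequence of calls to $\mate$ is at most a constant times its expected total work, recursive calls included.
\end{lemma}
\begin{proof}
Reading a ring is paid for by the recursive call that it causes. Each opening draws one candidate in expectation, independently of the past, and the number of openings is at most the total work. Each stored ring takes part in at most two sorts. A list of at most $\log^2n$ words can be sorted in linear time, because a dynamic set of $N$ words of $w$ bits supports insertions and ordered access in $O(1+\log N/\log w)$ time \cite{PT14}. Longer lists are sorted by comparisons. There are $O(n^2)$ pairs of a copy and a cell, and the number of rings in each is Poisson with mean at most 1. So the longer lists contribute $O(1)$ expected time in all.
\end{proof}

\subsection{Procedure $\trial$}\label{sec:trial}

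To estimate $\mu(Q)$ we use the following standard fact (cf.\ \cite{NO08,LPP15}), which is proved in Appendix \ref{app:local}.

\begin{lemma}\label{lem:local}
There are a constant $R=R(\eta)$ and a randomized algorithm that, given a graph $Q$ of maximum degree at most $k'$, computes a matching $N$ with $\E|N|\ge(1-\eta)\mu(Q)$. The partner of a vertex in $N$ can be computed in $O(1)$ time from the edges incident on vertices within distance $R$ of it.
\end{lemma}

A trial starts with all cells closed and uses fresh randomness. It picks a uniformly random vertex $c\in C$, and runs a breadth-first search in $Q$ from $c$ that lists the neighbors of all vertices within distance $R$. To list the neighbors of $v$, it reads the partner of $v$ in $M$, if there is one, and calls $\mate(p,\tau)$ for each copy $p$ of $v$. It then computes the partner of $c$ in $N$ and returns
\[
X=\begin{cases} m&\text{if the partner is in }C,\\ 2m&\text{if the partner is in }F,\\ 0&\text{if there is no partner.}\end{cases}
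\]
We have $|C|=2m$, and every edge of $N$ has an endpoint in $C$. Therefore
\begin{equation}\label{eq:unbiased}
\E X=\E|N|,\qquad 0\le X\le2m .
\end{equation}

\section{Analysis of the Running Time}\label{sec:time}

\subsection{Counting query paths}

In this subsection we consider an arbitrary finite multigraph without loops, whose edges have distinct times. The greedy matching and Procedure $\mate$ are defined as before, with the edges in the role of the rings. We also allow one \emph{probe}. This is a half-edge that is attached to a single vertex and has a time, but is ignored by the greedy algorithm.

A \emph{query path} is a walk $p_0,f_1,p_1,\ldots,p_{j-1},f_j$, with $j\ge1$, whose edges have times $t_1>t_2>\cdots>t_j$ and in which
\begin{equation}\label{eq:path}
p_{i-1}\text{ is free before }t_i\qquad\text{for every }1\le i\le j .
\end{equation}
Here $f_i$ joins $p_{i-1}$ to $p_i$ for $i<j$. The last element $f_j$ is either an edge leaving $p_{j-1}$ or a probe at $p_{j-1}$. Vertices may repeat, but edges cannot.

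Run $\mate(p_0,\infty)$ from every vertex $p_0$. By Section \ref{sec:mate}, the recursive calls are in one-to-one correspondence with the query paths that end in an edge. Likewise, the query paths that end in a probe at $p$ correspond to the calls at $p$ whose range contains the time of the probe. Among these, the recursive calls are the paths with $j\ge2$.

\begin{lemma}\label{lem:rot}
Let $g$ be an edge directed out of a vertex $p$, or a probe at $p$. Suppose that the edges, and the probe if there is one, are ordered uniformly at random.
\begin{enumerate}
\item[(a)] The expected number of query paths that end in $g$ is at most 1.
\item[(b)] The expected number of such paths with $j\ge2$ is at most the probability that $p$ is matched by the greedy algorithm when $g$ is left out.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the order matters, so we take the times to be a permutation $\pi$. Let $P$ be a query path under $\pi$ with $f_j=g$ and $p_{j-1}=p$. Define a permutation $\sigma$ by
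\[
\sigma(f_i)=t_{i+1}\quad(1\le i<j),\qquad \sigma(g)=t_1,
\]
and by $\sigma=\pi$ outside $P$. We show that $\sigma$ determines both $P$ and $\pi$.

Consider the following \emph{decoder}, which is given $\sigma$, $g$ and $p$. It keeps a matching, a \emph{current vertex} and a \emph{held} element. Initially these are $\emptyset$, $p$ and $g$. To \emph{process} an edge means to add it to the matching if both its endpoints are unmatched; processing the probe does nothing. The decoder reads the edges $f$ with $\sigma(f)<\sigma(g)$ in increasing order of $\sigma$, and then stops. On reading $f$ it acts as follows.
\begin{itemize}
\item If $f$ is incident on the current vertex and both its endpoints are unmatched, the decoder makes a \emph{move}. It processes the held element, holds $f$ in its place, and makes the other endpoint of $f$ the current vertex.
\item Otherwise it processes $f$.
\end{itemize}

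We claim that the moves are made on $f_{j-1},f_{j-2},\ldots,f_1$, in this order, and on no other edges. We prove by induction that the following holds when the decoder is about to handle a time $s\le t_1$. Let $i$ be the largest index with $t_i\ge s$. Then the decoder holds $f_i$, its current vertex is $p_{i-1}$, and its matching is the greedy matching under $\pi$ just before time $s$. This is true at the start.

Suppose first that $s<t_i$. Then $s$ is not one of the times $t_1,\ldots,t_j$, so the edge $f$ with $\sigma(f)=s$ lies outside $P$ and has $\pi(f)=s$. If $f$ caused a move, the greedy algorithm under $\pi$ would match $p_{i-1}$ at time $s<t_i$, contrary to \eqref{eq:path}. So the decoder processes $f$, just as the greedy algorithm does.

Suppose next that $s=t_i$. If $i=1$, then $s=\sigma(g)$ and the decoder stops. Otherwise it reads $f_{i-1}$, which joins $p_{i-1}$ to $p_{i-2}$. By \eqref{eq:path}, $p_{i-1}$ is free before $t_i$, and $p_{i-2}$ is free before $t_{i-1}>t_i$. Hence the decoder makes a move. It processes $f_i$, which is what the greedy algorithm under $\pi$ does at time $t_i$. It then holds $f_{i-1}$ at the current vertex $p_{i-2}$. This completes the induction.

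The decoder thus recovers $P$ from $\sigma$, and undoing the cyclic shift recovers $\pi$. So the map $(\pi,P)\mapsto\sigma$ is injective. There are at most as many pairs $(\pi,P)$ as there are permutations, which is (a).

If $j\ge2$, the decoder makes at least one move. Until its first move, it runs the ordinary greedy algorithm under $\sigma$ with $g$ left out. The first move is made on an edge at $p$ whose endpoints are both unmatched, so that algorithm matches $p$. The pairs with $j\ge2$ therefore inject into the permutations under which $p$ is matched when $g$ is left out, which is (b).
\end{proof}

Summing (a) over both directions of every edge gives the following bound.

\begin{corollary}\label{cor:static}
In a graph of average degree $\bar d$, for a uniformly random order of the edges and an independent uniformly random vertex $p$, the expected number of recursive calls made in evaluating $\mate(p,\infty)$ is at most $\bar d$.
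\end{corollary}

\subsection{The cost of a trial}

We return to the graph $K$ and its rings. Let $\work(p)$ be the total work of $\mate(p,\tau)$ and of all its recursive calls. This is a function of the rings alone. Let $\Omega$ be the set of all copies of non-isolated vertices of $Q$, so that $|\Omega|=O(m)$.

\begin{lemma}\label{lem:work}
$\E\sum_{p\in\Omega}\work(p)=O(m^2)$.
\end{lemma}
\begin{proof}
Run $\mate(p,\tau)$ from \emph{every} copy $p$ in $K$. Let $Z$ be the total number of recursive calls, and let $L_q$ be the total length of the ranges of the recursive calls at the copy $q$. Counting the top-level calls only for $p\in\Omega$, we get
\[
\sum_{p\in\Omega}\work(p)~\le~|\Omega|\,(2+D\tau)+2Z+D\sum_qL_q .
\]
Note that $D\tau=O(m)$, so the first term is $O(m^2)$.

Condition on the number of rings of each edge of $K$. The rings then form a multigraph whose edges have independent uniform times in $[0,\tau)$. By Lemma \ref{lem:rot}(a), the conditional expectation of $Z$ is at most twice the number of rings. Hence $\E Z\le2\Lambda|E(H)|=O(m^2)$.

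To bound $L_q$, attach to $q$ a probe with an independent uniform time in $[0,\tau)$. The probe does not affect any call. Given all the rings and their times, the expected number of recursive calls at $q$ whose range contains the probe is $L_q/\tau$. Lemma \ref{lem:rot}(b) now gives
\[
\E L_q~\le~\tau\cdot\Pr[q\text{ is matched in }B].
\]
Summing over $q$, we obtain $D\sum_q\E L_q\le D\tau\cdot2\,\E|B|=O(m^2)$.
\end{proof}

\begin{lemma}\label{lem:trialtime}
A trial takes $O(m)$ expected time.
\end{lemma}
\begin{proof}
Fix the rings. The trial lists the neighbors of a vertex $v$ only if $v$ is non-isolated in $Q$ and $c$ is within distance $R$ of $v$. Since $Q$ has bounded degree, this happens for $O(1)$ of the $2m$ choices of $c$. So the expected work over the choice of $c$ is $O(1/m)\sum_{p\in\Omega}\work(p)$. By Lemma \ref{lem:work}, its expectation over the rings is $O(m)$. Lemma \ref{lem:impl} bounds the time of the calls to $\mate$, and the rest of the trial takes $O(1)$ time.
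\end{proof}

\section{Proof of the Approximation Guarantee}\label{sec:approx}

\subsection{The subgraph contains a large matching}

The next proof follows the fractional matching argument of \cite{ABR24}. We adapt it to the rings, which need not produce a maximal matching of $K$.

\begin{lemma}\label{lem:approx}
$\E\,\mu(Q)\ge(\alpha-5\eta)\mu$.
\end{lemma}
\begin{proof}
Let $M^*$ be the matching of Lemma \ref{lem:usable}. Let $M^*_1$ be the set of its usable edges, and let $M^*_2$ be the set of its edges inside $C$. For a vertex $v$, let $\ell_v$ be the fraction of its copies that are matched in $B$. For $e=\{c,f\}\in M^*_1$, let $\lambda_e=\max\{\ell_c,\ell_f\}$. Define weights $x$ on $Q$ as the sum of three parts:
\begin{enumerate}
\item[(i)] weight $1-\rho$ on every edge of $M$;
\item[(ii)] weight $\min\{B_e,A\}/k'$ on every usable edge $e$;
\item[(iii)] weight $\rho(1-\lambda_e)$ on every $e\in M^*_1$ with $B_e\ge1$.
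\end{enumerate}

\medskip\noindent\emph{Feasibility.}
The total weight at $c\in C$ is at most $(1-\rho)+\rho\ell_c+\rho(1-\ell_c)=1$. The total weight at $f\in F$ is at most $\ell_f+\rho(1-\ell_f)\le1$.

Let $S$ be a set of $2s+1$ vertices, $s\ge1$. We check that the weight inside $S$ is at most $(1+\eta)s$. If $s>1/(2\eta)$, this weight is at most $s+1/2\le(1+\eta)s$. Otherwise $|S|\le2/\eta$. Parts (i) and (iii) are each supported on a matching, so together they contribute at most $(1-\rho)s+\rho s=s$. Part (ii) contributes at most $(2/\eta^2)A/k'\le\eta$.

Thus $x/(1+\eta)$ satisfies the degree constraints and the odd-set constraints. By Edmonds' theorem \cite{Edm65} it is a convex combination of matchings of $Q$. Writing $|x|$ for the total weight, we conclude that $\mu(Q)\ge|x|/(1+\eta)$.

\medskip\noindent\emph{Value of part (i).}
Since $2m\ge2|M^*_2|+|M^*_1|$ and $1-\rho\ge\alpha$, this part is at least $\alpha|M^*_2|+(\alpha/2)|M^*_1|$.

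\medskip\noindent\emph{The loss from the cap in part (ii).}
Consider the first time at which $B$ gains an edge over $e$. The number of later rings over $e$ is dominated by a Poisson variable $Y$ of mean $\Lambda$, independently of the past. Using $z-A\le z^2/(4A)$, we get
\[
\E\,(B_e-A)^+~\le~\Pr[B_e\ge1]\cdot\frac{\E(Y+1)^2}{4A}~\le~\Pr[B_e\ge1]\cdot\frac{5\Lambda^2}{4A}~\le~\eta\Pr[B_e\ge1].
\]
At most $2km$ edges have $B_e\ge1$. So the expected value of part (ii) is at least $\E|B|/k'-2\rho\eta m$, which is at least $\E|B|/k'-\eta\mu$.

\medskip\noindent\emph{Value of parts (ii) and (iii).}
Put $\gamma=\rho/(1+\rho)$. At $\rho=\sqrt2-1$ this equals $\alpha/2$, so $\alpha/2-\eta\le\gamma\le\rho<1/2$. We have $\sum_v\ell_v=|B|/k+|B|/k'$, and therefore
\[
\frac{|B|}{k'}~=~\gamma\sum_v\ell_v~\ge~\gamma\sum_{e\in M^*_1}\lambda_e .
\]
Credit each $e\in M^*_1$ with $\gamma\lambda_e$ and with its weight in part (iii). The credit is at least $\gamma(1-\eta)$, unless $B_e=0$ and $\lambda_e<1-\eta$.

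As long as both endpoints of $e$ have more than an $\eta$-fraction of their copies free, $B$ gains an edge over $e$ at rate at least $\eta^2kk'$. Hence the exceptional event has probability at most $\exp(-\eta^2kk'\tau)=\exp(-\eta^2\Lambda)\le\eta$. The expected credit of $e$ is at least $\gamma(1-\eta)^2\ge\alpha/2-2\eta$.

\medskip
Adding up the three parts,
\[
\E|x|~\ge~(\alpha-2\eta)|M^*|-\eta\mu~\ge~(\alpha-4\eta)\mu .
\]
Dividing by $1+\eta$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:static}
For every $0<\delta\le1/2$, we can compute from the data structures of Section \ref{sec:model}, in $O(m\log(1/\delta))$ worst-case time, a number $\hat\mu$ that satisfies
\[
(\alpha-9\eta)\mu~\le~\hat\mu~\le~(1+\eta)\mu
\]
with probability at least $1-\delta/2$.
\end{lemma}
\begin{proof}
By \eqref{eq:unbiased} and Lemmas \ref{lem:local} and \ref{lem:approx}, a trial has $(\alpha-6\eta)\mu\le\E X\le\mu$. Stop a trial, and let it return 0, if it exceeds $1/\eta$ times the bound of Lemma \ref{lem:trialtime}. By Markov's inequality this happens with probability at most $\eta$. Since $0\le X\le2\mu$, it lowers the expectation by at most $2\eta\mu$.

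Let $\hat\mu$ be the average of $\lceil2\eta^{-2}\ln(4/\delta)\rceil$ independent trials of this kind. By Hoeffding's inequality, $\hat\mu$ is within $\eta\mu$ of its expectation with probability at least $1-\delta/2$.
\end{proof}

\subsection{The main results}\label{sec:main}

An \emph{adaptive} adversary may choose each update as a function of the previous outputs. It does not see the random bits of the algorithm.

\begin{theorem}\label{thm:main}
Let $0<\eps<1/2$, $\eta=\eps/20$ and $0<\delta\le1/2$. Suppose that an algorithm maintains an $\eta$-almost-maximal matching of a dynamic graph $G$, reporting every change to the matching, with update time $T$. Then one can output after each update a number $\tilde\mu$ such that, at any given step,
\[
(2-\sqrt2-\eps)\,\mu(G)~\le~\tilde\mu~\le~\mu(G)
\]
holds with probability at least $1-\delta$. The update time is $O(T)+O_\eps(\log(1/\delta))$. The first term is of the same kind as $T$ (amortized, expected or worst-case), and the second is a deterministic worst-case bound. The guarantee holds against an adaptive adversary if that of the given algorithm does.
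\end{theorem}

\begin{proof}
We divide the updates into \emph{phases}. Phase $i$ starts after update $t_i$, where $t_1=0$. If the matching then has size $m_i$, the phase lasts for $t_{i+1}-t_i=\max\{1,\lfloor\eta m_i\rfloor\}$ updates.

During phase $i$ we run the algorithm of Lemma \ref{lem:static} on the graph and the matching as they were at step $t_i$. Let $\hat\mu_i$ be its result, with $\hat\mu_i=0$ if $m_i=0$. The phase has at least $\eta m_i/2$ updates, so $O_\eps(\log(1/\delta))$ steps per update suffice to finish the run by step $t_{i+1}$. To give the run access to the old state, the first write to a memory location in a phase saves the old value with the number of the phase. This adds $O(1)$ time per write. The scratch tables of the trials are cleared by the same use of time stamps.

At step $t$ we output $\tilde\mu=\hat\mu/(1+7\eta)$, where $\hat\mu$ is chosen as follows. If the current matching has size at most $1/\eta$, we obtain $\hat\mu$ by applying Lemma \ref{lem:static} to the current graph, which takes $O_\eps(\log(1/\delta))$ time. Otherwise we take $\hat\mu=\hat\mu_i$, where $t_{i+1}\le t<t_{i+2}$. The bound on the update time follows.

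Write $\mu_t$ for the maximum matching size at step $t$, and consider the second case, in which $\mu_t>1/\eta$. Let $a=t-t_i$. An update changes the maximum matching size by at most 1, so $m_i,m_{i+1}\le\mu_t+a$. Hence
\[
a~\le~2+2\eta(\mu_t+a)~\le~4\eta\mu_t+2\eta a,
\]
which gives $a\le5\eta\mu_t$. In both cases, then, $\hat\mu$ was computed for a graph whose maximum matching size lies in $[(1-5\eta)\mu_t,(1+5\eta)\mu_t]$. If that computation succeeded, then
\[
(\alpha-17\eta)\mu_t~\le~\frac{(\alpha-9\eta)(1-5\eta)}{1+7\eta}\,\mu_t~\le~\tilde\mu~\le~\frac{(1+\eta)(1+5\eta)}{1+7\eta}\,\mu_t~\le~\mu_t .
\]

It remains to bound the failure probability at a fixed step $t$. The random bits used for $\hat\mu_i$ affect no output before step $t_{i+1}$. Both $t_{i+1}$ and $t_{i+2}$ are determined before the output of that step is produced. So even for an adaptive adversary, the event $t_{i+1}\le t<t_{i+2}$ is independent of these bits, given the history up to step $t_i$. Thus $\hat\mu_i$ fails with probability at most $\delta/2$ for the index $i$ that belongs to $t$. The direct computation, if it is made, also fails with probability at most $\delta/2$.
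\end{proof}

A maximal matching is $\eta$-almost-maximal for every $\eta$. Solomon \cite{Sol16} maintains one explicitly, starting from an empty graph, with $O(1)$ expected amortized update time against an oblivious adversary. This gives our answer to Question 1.

\begin{theorem}[fully dynamic graphs]\label{thm:fully}
Fix constants $\eps,\delta>0$. Starting from an empty graph on $n$ vertices, a $(1+1/\sqrt2+\eps)$-approximation of the maximum matching size can be maintained under edge insertions and deletions, against an oblivious adversary, with $O(1)$ expected amortized update time. The estimate is correct at any given step with probability at least $1-\delta$.
\end{theorem}

\noindent{\bf Remarks.}
(1) Taking $\delta=n^{-c}$ for a large enough constant $c$ makes all the estimates in an update sequence of polynomial length correct with high probability. The expected amortized update time is then $O(\log n)$.

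\smallskip\noindent
(2) In bipartite graphs, K\H{o}nig's theorem turns these results into estimates of the minimum vertex cover size with the same factor.

\medskip
When edges are only inserted, the greedy rule maintains a maximal matching deterministically in constant worst-case time. Theorem \ref{thm:main} then yields a worst-case bound.

\begin{theorem}[insertions only]
Fix constants $\eps,\delta>0$. Under edge insertions, a $(1+1/\sqrt2+\eps)$-approximation of the maximum matching size can be maintained against an adaptive adversary with a deterministic worst-case update time of $O(1)$. The estimate is correct at any given step with probability at least $1-\delta$.
\end{theorem}

\section{Discussion and Open Problems}\label{sec:discuss}

We have shown that the factor 2 is not a barrier for constant update time, as far as the size of the matching is concerned. By Theorem \ref{thm:main}, any bound for almost-maximal matchings carries over to the factor $1+1/\sqrt2+\eps$. This includes worst-case bounds and bounds against adaptive adversaries.

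The main question that remains is whether the edges of a $(2-\Omega(1))$-approximate matching can be maintained in polylogarithmic time. Our method gives no way to do this, since it spends $O(\mu)$ time to find the partner of a single vertex. It would also be good to know whether constant update time is compatible with a polynomially small failure probability. Finally, our constant depends doubly exponentially on $1/\eps$, because of the crude radius in Lemma \ref{lem:local}. We have not tried to improve this dependence.

\appendix
\section{A Local Algorithm for Approximate Matching}\label{app:local}

We prove Lemma \ref{lem:local}. Let $h=\lceil2/\eta\rceil$, and call a path \emph{short} if it has at most $2h-1$ edges. Since the degrees are at most $k'$, every short path shares a vertex with at most $P$ short paths, itself included, for some constant $P$.

Start with $N=\emptyset$ and perform $r=\lceil P\ln h\rceil$ rounds. In each round, every short augmenting path draws an independent random priority. We augment along each such path whose priority is smaller than that of all other short augmenting paths that meet it. These paths are vertex-disjoint.

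Let $g=\mu(Q)-|N|-\mu(Q)/h$. The symmetric difference of $N$ and a maximum matching contains at least $\mu(Q)-|N|$ vertex-disjoint augmenting paths. At most $\mu(Q)/h$ of them contain more than $h$ edges of the maximum matching. So there are at least $g$ short augmenting paths, and each is selected with probability at least $1/P$. The expected value of $g$ after the round is therefore at most $(1-1/P)g$. This also holds when $g<0$, since $g$ never increases. After $r$ rounds we have $\E g\le\mu(Q)/h$, that is, $\E|N|\ge(1-2/h)\mu(Q)\ge(1-\eta)\mu(Q)$.

The partner of a vertex after a round depends only on the matching and the priorities within distance $4h$ of it. So we may take $R=4hr$. The ball of this radius has constant size, and the algorithm can be simulated on it in constant time. \qed

\end{document}
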